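\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ri}{\rho_\infty}
\newcommand{\oO}{\overline\Omega}
\newcommand{\jx}{\langle x\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exponential Convergence for the Porous Medium Equation\\ with Fractional Pressure and Nonconvex Confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
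\maketitle

\begin{abstract}
We study the porous medium equation with fractional pressure in any dimension, with a confining potential that need not be convex or symmetric. Assuming that the equilibrium measure is regular, we prove that the relative energy decays uniformly and exponentially if and only if the support of this measure is connected and the effective potential has no critical point outside it. The optimal exponent is twice the spectral gap of the linearized equation. In place of displacement convexity we use a second, local entropy, whose dissipation is estimated by a calibration.
\end{abstract}

\section{Introduction}

This paper concerns the large-time behaviour of probability densities solving
\begin{equation}\label{eq}
\rho_t=\nabla\cdot(\rho\nabla\xi),\qquad \xi=(-\Delta)^{-s}\rho+V,\qquad x\in\R^d,
\end{equation}
where $d\ge1$ and $0<s<\min(1,d/2)$. The pressure is the Riesz potential $(-\Delta)^{-s}\rho=W*\rho$, with $W(x)=c_{d,s}|x|^{2s-d}$. For $V=\lambda|x|^2/2$ this is the equation of Caffarelli and V\'azquez \cite{CV1,CV2} in self-similar variables, and the equilibrium is a multiple of $(R^2-|x|^2)_+^{1-s}$ \cite{BIK}. We consider general potentials with
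\begin{equation}\label{V}
V\in C^\infty(\R^d),\qquad D^2V\in L^\infty(\R^d),\qquad \liminf_{|x|\to\infty}\frac{x\cdot\nabla V}{|x|^2}>0 .
\end{equation}

The free energy and its dissipation are
\[
\E(\rho)=\frac12\|\rho\|_{-s}^2+\int V\rho,\qquad \I(\rho)=\int\rho|\nabla\xi|^2,
\qquad\text{where }\|v\|_{-s}^2=\int v\,W*v .
\]
There is a unique minimizer $\ri$ among probability measures, and it has compact support \cite{CGZ}. It is characterized by the fact that, for some constant $C_*$, the \emph{effective potential}
\[
\zeta=W*\ri+V-C_*
\]
is nonnegative and vanishes on that support. Thus the relative energy is
\[
E(\rho):=\E(\rho)-\E(\ri)=\frac12\|\rho-\ri\|_{-s}^2+\int\zeta\rho .
\]

Carrillo, Huang, Santos and V\'azquez \cite{CHSV} proved that
\begin{equation}\label{old}
E(\rho(t))\le e^{-2\lambda t}E(\rho_0)
\end{equation}
for $d=1$, $V=\lambda x^2/2$ and bounded data with exponential tails; see \cite{CFP} for the logarithmic kernel. Their proof rests on displacement convexity, and so needs both $d=1$ and a convex potential. They ask what happens in several dimensions and what happens for a general drift. Lisini, Mainini and Segatti \cite{LMS} developed the gradient flow approach in all dimensions. Carrillo, Guimar\~aes, Padilla-Garza and Shu \cite{CGPS} recently studied an anisotropic equation with drift and its steady states. Nonconvex potentials have been considered for the logarithmic kernel on the line. There, Biane and Speicher \cite{BS} showed that mass can be trapped in a well, Donati-Martin, Groux and Ma\"ida \cite{DGM} proved convergence without a rate for quartic double wells with connected equilibrium, and Mustapha \cite{M} obtained rates for certain nonconvex potentials.

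We treat a general drift in every dimension and for the whole range of $s$. Throughout, $\ri$ is assumed to be \emph{regular}, in the sense familiar from random matrix theory:
\begin{equation}\label{reg}
\ri=f_+^{1-s},\qquad f\in C^\infty(\R^d),\qquad \nabla f\ne0\ \text{ on }\{f=0\}.
\end{equation}
We put $\Omega=\{f>0\}$ and arrange, as we may, that $f=-|x|^2$ for large $|x|$. Our main result, Theorem~\ref{main}, states that an estimate $E(\rho(t))\le Ce^{-ct}E(\rho_0)$ holds if and only if
\begin{equation}\label{T}
\Omega\ \text{ is connected}\qquad\text{and}\qquad \nabla\zeta\neq0\ \text{ on }\R^d\setminus\oO .
\end{equation}
In that case, for bounded solutions with enough initial moments,
\[
E(\rho(t))=O(e^{-2\Lambda t}),\qquad \|\rho(t)-\ri\|_{1}+W_2(\rho(t),\ri)=O(e^{-\Lambda t}).
\]
Here $\Lambda>0$ is the spectral gap of the linearized equation, and the exponent $2\Lambda$ is optimal. We verify \eqref{reg} and \eqref{T} for every radial potential with $V''+(d+1-2s)V'/r>0$, and bound $\Lambda$ from below in terms of this expression. The data need not be radial. In particular the exponent $2\lambda$ in \eqref{old} persists in every dimension for all radial $V$ with $D^2V\ge\lambda$.

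The result has limits. The constant $C$ is not explicit, whereas it equals one in \eqref{old}. Equilibria violating \eqref{reg} are not treated. For a general nonradial convex potential we neither verify \eqref{reg} and \eqref{T} nor compare $\Lambda$ with the modulus of convexity.

The proof uses, besides $\E$, the entropy of the \emph{local} porous medium equation that has the same equilibrium; compare \cite{CT}. Its dissipation along \eqref{eq} is not convex, but it is elliptic up to lower order terms, and the functions $(f+a)_+^{1-s}$ form a field of approximate extremals. This lets us adapt the nonlocal calibrations of Cabr\'e, Erneta and Felipe-Navarro \cite{CEF}. No information on the free boundary of the solution is needed.

Section 2 carries out this computation. Section 3 contains the functional inequalities and the uniqueness of steady states. The convergence results are stated and proved in Section 4, and solutions are constructed in the Appendix.

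\section{Dissipation of a local entropy}

Set $\sigma=1-s$, $\alpha=d-2s$, $N=d+2\sigma$ and $k(x)=\alpha c_{d,s}|x|^{-N}$, so that
\[
\nabla W(x)=-xk(x),\qquad (-\Delta)^\sigma v(x)=2\sigma\,\mathrm{p.v.}\!\int(v(x)-v(y))k(x-y)\,dy .
\]
Fix $M>\|\ri\|_\infty$. The positive constants $C,c,\theta$ may change from line to line, and $\ell^{-C}$ denotes some fixed negative power of $\ell$. They depend on $d,s,V,M$ and on the parameters $p,\kappa$ introduced below. We write $\jx=(1+|x|^2)^{1/2}$ and $w=\rho-\ri$.

A probability density is \emph{admissible} if it is bounded by $M$, belongs to $H^\sigma$ and has a finite second moment. Then $\nabla W*\rho\in H^s$, by the Fourier transform. Put
\[
\CC(Y,v)=\frac12\iint\nabla W(x-y)\cdot(Y(x)-Y(y))\,v(x)v(y)\,dx\,dy .
\]
For Lipschitz $Y$ and $v=\rho$ or $v=w$, this equals $\int vY\cdot\nabla W*v$.

A \emph{solution} is a narrowly continuous curve of probability densities $\rho(t)\le M$, $t\ge0$, with locally bounded second moment, that belongs to $L^2_{\rm loc}([0,\infty);H^\sigma)$ and satisfies \eqref{eq} in distributions. Our results apply to every solution.

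\begin{lemma}\label{ident}
Let $\rho$ be a solution whose initial datum has a finite moment of order $p\ge2$. Let $\phi\in C^2$ satisfy $|\nabla\phi|+|D^2\phi|\le C\jx^{p-1}$. Let $F\in C^2([0,M])$ satisfy $F(0)=F'(0)=0$, and put $\Pi(u)=uF'(u)-F(u)$. Then the functions differentiated below are locally absolutely continuous, and
\begin{gather*}
\frac d{dt}E(\rho)=-\I(\rho),\qquad
\frac d{dt}\int\phi\rho=-\int\rho\nabla\phi\cdot\nabla V-\CC(\nabla\phi,\rho),\\
\frac d{dt}\int F(\rho)=\int\Pi(\rho)\Delta V-\langle\Pi(\rho),(-\Delta)^\sigma\rho\rangle .
\end{gather*}
Moreover, $\int_t^{t+1}\|\rho\|_{H^\sigma}^2\le C(1+E(\rho_0))$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Since $W*\rho\le C$, testing with $\jx^p/(1+\delta\jx^p)$ and using Gronwall's lemma shows that the $p$-th moment is locally bounded. The identity for $\phi$ follows by truncation. Both $\rho\nabla\xi$ and $\nabla W*\rho$ belong to $L^2((0,T)\times\R^d)$, so the energy identity follows by mollifying in space.

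Let $\eta$ be a standard mollifier, denote convolution with $\eta_\varepsilon$ by a subscript, and put $v=\nabla\xi$. As in \cite{CET}, we have $\partial_t\rho_\varepsilon=\nabla\cdot(\rho_\varepsilon v_\varepsilon)+r_\varepsilon$, where
\[
r_\varepsilon(x)=\int\nabla\eta_\varepsilon(x-y)\cdot(v(y)-v_\varepsilon(x))\,(\rho(y)-\rho_\varepsilon(x))\,dy .
\]
In $L^2_{t,x}$, the increments of $\rho$ and $\nabla W*\rho$ at scale $\varepsilon$ are $o(\varepsilon^\sigma)$ and $o(\varepsilon^s)$. As $\sigma+s=1$, the part of $r_\varepsilon$ coming from $\nabla W*\rho$ tends to zero in $L^1_{t,x}$. The part coming from $\nabla V$ tends to zero in $L^2_{t,x}$. Multiply by $F'(\rho_\varepsilon)$ and pass to the limit, using that $\rho_\varepsilon$ converges strongly and $\Pi(\rho_\varepsilon)$ weakly in $L^2_tH^\sigma$. This gives the third identity.

Finally take $F(u)=u\log(1+u/\delta)$, so that $\Pi(u)=u^2/(u+\delta)$, and let $\delta\to0$. The last assertion follows from Fatou's lemma and $-C(1+E(\rho))\le\int\rho\log\rho\le\log M$.
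\end{proof}

For $a\in\R$ define
\[
g_a=f+a,\qquad \nu_a=(g_a)_+^\sigma,\qquad \omega_a=\partial_a\nu_a=\sigma g_a^{-s}\mathbf 1_{\{g_a>0\}} .
\]
Thus $\nu_0=\ri$, and $\rho(x)=\nu_{\Xi(x)}(x)$ for $\Xi=\rho^{1/\sigma}-f$. With $m=1+1/\sigma>2$, the local entropy is
\[
\HH(\rho)=\int h\,dx,\qquad h=\frac{\rho^m-\ri^m}m-f(\rho-\ri)=\int_0^{\Xi}a\,\omega_a\,da\ \ge0 .
\]

Choose $a_0>0$ with $\nabla f\ne0$ on $\{|f|\le4a_0\}$. Taking $f$ as a coordinate there gives
\begin{equation}\label{vol}
\int_{B_r(x)}|f+a|^{-s}\le Cr^{d-s}\qquad(x\in\R^d,\ r\le1,\ |a|\le a_0).
\end{equation}
Let $\Phi_t$ be the flow of $\chi(f)\nabla f/|\nabla f|^2$, where $\chi\ge0$ is a cutoff supported in $[-4a_0,4a_0]$ and equal to one on $[-3a_0,3a_0]$. Then $f\circ\Phi_t$ is nondecreasing in $t$, and equals $f+t$ when $|f|\le2a_0$ and $|t|\le a_0$.

\begin{lemma}\label{basic}
For a probability density $\rho\le M$ we have $w^2|f|^s\le Ch$ and
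\begin{equation}\label{control}
\|w\|_1^2+\iint\big(|x-y|^{3s/2-d}+W(x-y)\big)|w(x)w(y)|\,dx\,dy\le C\HH .
\end{equation}
If $\HH\le1$, then $\|\rho\mathbf 1_{\Omega^c}\|_1+\|\rho\mathbf 1_{\Omega^c}\|_{-s}\le C\HH^{1/2+\theta}$.
\end{lemma}

\begin{proof}
In $\Omega$ we have $h\ge c\ri^{m-2}w^2=cf^sw^2$. Outside $\Omega$, Young's inequality gives $h=\rho^m/m+|f|\rho\ge c\rho^2|f|^s$. Hence $\|w\|_1\le2\int_\Omega|w|\le C\HH^{1/2}$. By \eqref{vol} and the growth of $f$, the convolution of $|x|^{3s/2-d}$ with $|f|^{-s}$ is bounded. Schur's test and $W\le C(1+|x|^{3s/2-d})$ now give \eqref{control}.

Let $\mu$ be the mass outside $\Omega$. Splitting at $f=-r$, with $r=\HH^{1/(2+\sigma)}$, we find
\[
\mu\le\HH/r+Cr^{1/(1+\sigma)}\HH^{\sigma/(1+\sigma)}\le C\HH^{(1+\sigma)/(2+\sigma)} .
\]
The exponent exceeds $1/2$. Splitting at $|x-y|=\delta$ gives $\|\rho\mathbf 1_{\Omega^c}\|_{-s}^2\le C\delta^{s/2}\HH+C\delta^{-\alpha}\mu^2$. Take for $\delta$ a small power of $\HH$.
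\end{proof}

The next lemma says that the profiles $\nu_a$ are stationary up to an error $O(a)$.

\begin{lemma}\label{leaves}
Put $\xi_a=W*\nu_a+V$ and $Q_a=-\nabla f\cdot\nabla\xi_a-\sigma^{-1}g_a\Delta\xi_a$. For $|a|\le a_0$,
\[
W*\omega_a\le C\ \text{ in }\R^d,\qquad |\nabla\xi_a|+|Q_a|\le C|a|\ \text{ in }\{g_a>0\}.
\]
Outside $\Omega$ and near $\partial\Omega$, both $|\nabla\zeta|$ and $-\nabla f\cdot\nabla\zeta$ are comparable to $|f|^s$, and $\zeta$ is comparable to $|f|^{1+s}$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{vol}. We have $\nabla\xi_a=\nabla V+W*(\omega_a\nabla f)$. In $g_a(x)\,\nabla\cdot W*(\omega_a\nabla f)(x)$, write $g_a(x)=g_a(y)+f(x)-f(y)$ and integrate the first term by parts. For $g_a(x)>0$ this gives
\[
-Q_a(x)=\nabla f\cdot\nabla V+\sigma^{-1}g_a\Delta V+\int W(x-y)A_a(x,y)\omega_a(y)\,dy,
\]
with the bounded function
\[
A_a=(\nabla f(x)+\nabla f(y))\cdot\nabla f(y)+\frac{g_a(y)\Delta f(y)}\sigma
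-\frac\alpha\sigma\,\frac{(f(x)-f(y))\,(x-y)\cdot\nabla f(y)}{|x-y|^2}.
\]
The map $\Psi=\Phi_{-a}$ sends $\Omega$ onto $\{g_a>0\}$, is $O(a)$-close to the identity in $C^1$, and satisfies $g_a\circ\Psi=(1+O(a))f$ on $\Omega$. Substitute $\Psi(x),\Psi(y)$ for $x,y$ and compare with $a=0$. The kernel $W$, the weight $\omega_a$ and the volume element change by factors $1+O(a)$. The function $A_a$ and the local terms change by $O(a)$. Since $Q_0=0$ and $\nabla\xi_0=0$ in $\Omega$, the second bound follows.

Now let $a=-f(x)>0$ be small. Then
\[
\nabla\zeta(x)=\nabla\xi_a(x)-\int_0^a\!\!\int(y-x)k(x-y)\omega_b(y)\,dy\,db,\qquad \nabla\xi_a(x)=O(a).
\]
The distance from $x$ to the support of $\omega_b$ is comparable to $a-b$. By \eqref{vol}, the inner integral has modulus at most $C(a-b)^{s-1}$. On that support, $\nabla f(x)\cdot(y-x)\ge a-b-C|x-y|^2$. So the scalar product of the inner integral with $\nabla f(x)$ is at least $c(a-b)^{s-1}-C$. This proves the bounds on $\nabla\zeta$. Integration along $\Phi_t$ gives those on $\zeta$.
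\end{proof}

By Lemma~\ref{ident}, solutions satisfy $d\HH/dt=-\D(\rho)$, where
\begin{gather*}
\D(\rho)=\iint G(\rho(x),\rho(y))k(x-y)\,dx\,dy-\int\Big(\frac{\rho^m\Delta V}{1+\sigma}+\rho\nabla f\cdot\nabla V\Big),\\
G(u,v)=\frac{(u^m-v^m)(u-v)}m+e\,uv,\qquad e=e(x,y)=\frac12(x-y)\cdot(\nabla f(x)-\nabla f(y)).
\end{gather*}
In particular $\D(\ri)=0$. Let $T(x,y)$ be the triangle of pairs $(a,b)$ with $\Xi(x)<a<b<\Xi(y)$ or $\Xi(x)>a>b>\Xi(y)$. Define the nonnegative quantities
\[
R(x,y)=\iint_{T(x,y)}\big(g_a(x)+g_b(y)\big)\omega_a(x)\omega_b(y)\,da\,db,\qquad
\RR(\rho)=\iint R(x,y)k(x-y)\,dx\,dy .
\]

\begin{proposition}\label{garding}
Every admissible density satisfies $\D\ge\RR-C\HH$.
\end{proposition}

\begin{proof}
The proof does not use the value of the mass. By smooth truncation and Fatou's lemma, we may therefore assume that $\rho$ has compact support.

Fix $x,y$ and put $\widetilde G(a,b)=G(\nu_a(x),\nu_b(y))$. The fundamental theorem of calculus gives
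\[
\widetilde G(\Xi(x),\Xi(y))-\widetilde G(0,0)=\int_0^{\Xi(x)}\partial_1\widetilde G(a,a)\,da+\int_0^{\Xi(y)}\partial_2\widetilde G(a,a)\,da-\iint_{T(x,y)}\partial_1\partial_2\widetilde G,
\]
and $-\partial_1\partial_2\widetilde G=(g_a(x)+g_b(y)-e)\,\omega_a(x)\omega_b(y)$. Integrate against $k$ over $|x-y|>\varepsilon$. By symmetry, the two single integrals contribute $\int\!\int_0^{\Xi}L_a^\varepsilon\,\omega_a\,da\,dx$, where
\[
L^\varepsilon_a(x)=2\int_{|x-y|>\varepsilon}\Big[g_a(x)(\nu_a(x)-\nu_a(y))+\frac{\nu_a(x)^m-\nu_a(y)^m}m+e\,\nu_a(y)\Big]k(x-y)\,dy .
\]

We claim that $|L_a^\varepsilon|\le CA$ on $\{g_a>0\}$, where $A=1+|a|$. The function $g(x)=A^{-1}g_a(\sqrt A\,x)$ is negative outside a fixed ball and uniformly bounded in $C^2$ on bounded sets. By scaling it suffices to bound the three integrals for $g$. Splitting at $|x-y|=cg(x)$ shows that the first is $O(g(x)^{1-\sigma})$. The second is bounded because $g_+^{1+\sigma}\in C^{1,\sigma}$ and $1+\sigma>2\sigma$. The third is bounded because $|e|k\le CW$. This proves the claim.

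As $\varepsilon\to0$, the first term of $L_a^\varepsilon$ tends to $\sigma^{-1}g_a(-\Delta)^\sigma\nu_a$. Since $\nabla\nu_a^m=(1+\sigma)\nu_a\nabla f$, the second tends to $-\nabla\cdot W*(\nu_a\nabla f)$. The third tends to $\nabla\cdot W*(\nu_a\nabla f)-\nabla f\cdot\nabla W*\nu_a$. Adding the terms in $V$, we obtain
\[
\D(\rho)=\int\!\!\int_0^{\Xi}Q_a\omega_a\,da\,dx+\RR-\iint e\,k\iint_{T(x,y)}\omega_a(x)\omega_b(y)\,da\,db\,dx\,dy .
\]
By Lemma~\ref{leaves} for $|a|\le a_0$, and by the claim and \eqref{V} otherwise, $|Q_a|\le C|a|$ on $\{g_a>0\}$ for all $a$. So the first term is at least $-C\HH$.

In the last term it suffices, by symmetry, to consider $|a|\le|b|$. Then $b$ lies between $0$ and $\Xi(y)$. Integrating first in $a$ and $x$ gives at most
\[
C\,W*(\nu_{|b|}-\nu_{-|b|})(y)\le C|b|,
\]
by Lemma~\ref{leaves} for small $b$ and by scaling otherwise. This term too is bounded by $C\HH$.
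\end{proof}

\section{Functional inequalities}

We first show that $\RR$ controls $\HH$ up to a multiple of the energy.

\begin{proposition}\label{interp}
Assume that $\zeta>0$ outside $\oO$. For admissible $\rho$ and all small $r>0$,
\begin{equation}\label{int}
\HH\le Cr^\sigma\RR+Cr^{-C}E .
\end{equation}
Every solution satisfies $\HH(\rho(t+1))\le CE(\rho(t))$ for all $t\ge0$.
\end{proposition}

\begin{proof}
On $\{f<-r\}$, Lemma~\ref{leaves} and \eqref{V} give $h\le C(1+|f|)\rho\le Cr^{-2}\zeta\rho$.

If $|f(x)|\le r$, choose a ball $B^x\subset\{f\ge2r\}\cap B_{Cr}(x)$ of radius $r$, and let $y\in B^x$. Suppose that $a$ lies between $0$ and $\Xi(x)$ and that $|a|>2|\Xi(y)|$. Then $(a,b)\in T(x,y)$ for every $b$ between $a/2$ and $a$. Also $b\ge-r$, so $g_b(y)\omega_b(y)\ge\sigma r^\sigma$. Hence
\[
h(x)\le Cr^{-\sigma}R(x,y)+\int_{|a|\le2|\Xi(y)|}|a|\,\omega_a(x)\,da .
\]
Average over $B^x$ and integrate in $x$, using $\int_{\{|f|\le r\}}\omega_a\le C$. Since $|\Xi|\le C|w|$ and $h\le Cw^2$ in $\Omega$, we get
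\begin{equation}\label{layer}
\HH\le Cr^\sigma\RR+Cr^{-2}E+Cr^{-d}\int_{\{f\ge r\}}w^2 .
\end{equation}

Let $\varepsilon\le r^2$ and $\ell\le\varepsilon^2$. We claim that, if $f(x),f(y)\ge r/2$ and $|x-y|\le\ell$,
\begin{equation}\label{pair}
|w(x)-w(y)|^2\le C(\varepsilon r)^{-3}R(x,y)+Cr^{-5}\varepsilon^{2\sigma}(h(x)+h(y)).
\end{equation}
We may assume $D:=\Xi(y)-\Xi(x)\ge0$. Put $S=\max(|\Xi(x)|,|\Xi(y)|)$. Then $S^2\le Cr^{-1}(h(x)+h(y))$ and $|w(x)|+|w(y)|\le CS/r$.

Suppose that $D\ge\varepsilon S$. For $\Xi(x)+D/2<a<b<\Xi(y)$ we have
\[
g_a(x)\ge\max(D/2,\,r/2-S)\ge\varepsilon r/8,\qquad g_b(y)\ge g_a(x)-C\ell>0 .
\]
Both are bounded above, so $\omega_a(x),\omega_b(y)\ge c$. Thus $R\ge c\varepsilon^3rS^2$, which gives \eqref{pair}.

Suppose that $D<\varepsilon S$, and recall that $w=(f+\Xi)^\sigma-f^\sigma$. If $S\le r/4$, the mean value theorem gives $|w(x)-w(y)|\le Cr^{-2}\varepsilon S$. Otherwise H\"older continuity gives $|w(x)-w(y)|\le C\varepsilon^\sigma\le Cr^{-1}\varepsilon^\sigma S$. So \eqref{pair} holds again.

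Comparing $w$ with $w*\eta_\ell$ and using \eqref{pair}, we find
\[
\int_{\{f\ge r\}}w^2\le C\ell^{-2s}\|w\|_{-s}^2+C(\varepsilon r)^{-3}\ell^{2\sigma}\RR+Cr^{-5}\varepsilon^{2\sigma}\HH .
\]
Insert this in \eqref{layer}, with $\varepsilon$ a large power of $r$ and $\ell$ a large power of $\varepsilon$. This proves \eqref{int}.

For the last assertion we may assume $E(\rho(t))>0$. Put $z(\tau)=\HH(\rho(t+\tau))/E(\rho(t))$. Since $E$ is nonincreasing, Proposition~\ref{garding} and \eqref{int} give $z'\le-cr^{-\sigma}z+Cr^{-C}$ for all small $r$. Taking for $r$ a small negative power of $z$, we get $z'\le-cz^{1+\theta}$ whenever $z\ge C$. Hence $z(1)\le C$.
\end{proof}

We now define the spectral gap. Let $\X$ be the space of distributions of mean zero, supported in $\oO$, with finite norm $\|\cdot\|_{-s}$. Pushing forward by $\Phi_\ell$ and mollifying shows that $\X\cap C_c^\infty(\Omega)$ is dense in $\X$. Let $\VV$ consist of the $\phi\in H^1_{\rm loc}(\Omega)$ with $\int\ri|\nabla\phi|^2<\infty$, and set
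\begin{equation}\label{gap}
\|\phi\|_*=\sup_{0\ne v\in\X}\frac{\langle v,\phi\rangle}{\|v\|_{-s}},\qquad
\Lambda=\inf\Big\{\int\ri|\nabla\phi|^2:\ \phi\in\VV,\ \|\phi\|_*=1\Big\}.
\end{equation}
This is the lowest eigenvalue on $\X$ of the linearized operator $v\mapsto-\nabla\cdot(\ri\nabla W*v)$.

\begin{lemma}\label{spec}
We have $\VV\subset H^s(\Omega)$, so \eqref{gap} makes sense, and $C^\infty(\oO)$ is dense in $\VV$. If $\Omega$ is connected, then $\Lambda>0$ and the infimum is attained.
\end{lemma}

\begin{proof}
On $\Omega$ put $\phi_\ell=(\phi*\eta_{c\ell})\circ\Phi_\ell$, which involves only the values of $\phi$ on $\{f\ge\ell/2\}$. The gradients $\nabla\phi_\ell$ are bounded in $L^2(\ri)$ and converge locally to $\nabla\phi$. This gives the density, by Mazur's lemma. The norms of $\nabla\phi_\ell$ and $\partial_\ell\phi_\ell$ in $L^2(\Omega)$ are at most $C\ell^{-\sigma/2}\|\nabla\phi\|_{L^2(\ri)}$. Therefore
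\[
\|\phi-\phi_\ell\|_{L^2(\Omega)}+\ell\|\nabla\phi_\ell\|_{L^2(\Omega)}\le C\ell^{(1+s)/2}\|\nabla\phi\|_{L^2(\ri)} .
\]
By real interpolation, $\VV$ modulo locally constant functions embeds in $H^{s'}(\Omega)$ for $s<s'<(1+s)/2$, and hence compactly in $H^s(\Omega)$. Finally, $\|\cdot\|_*$ vanishes on constants and is bounded by a multiple of the norm of $H^s(\Omega)$.
\end{proof}

The following inequality of log-Sobolev type has the sharp constant, at the price of a superlinear remainder.

\begin{proposition}\label{lsi}
If $\Omega$ is connected, $\rho$ is admissible and $\HH\le c$, then
\[
\int_\Omega\rho|\nabla\xi|^2\ge\Lambda\|w\|_{-s}^2-C\HH^{1+\theta}.
\]
\end{proposition}

\begin{proof}
Let $v=w\mathbf 1_\Omega+\ri\int_{\Omega^c}\rho\in\X$. By Lemma~\ref{basic}, $\|v-w\|_{-s}\le C\HH^{1/2+\theta}$ and $\|v\|_{H^{-3s/4}}\le C\HH^{1/2}$. By \eqref{gap} and the Riesz representation theorem, there is a field $J$, vanishing outside $\Omega$, with
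\[
-\nabla\cdot J=v\ \text{ in }\R^d,\qquad \int|J|^2/\ri\le\Lambda^{-1}\|v\|_{-s}^2 .
\]
For small $\ell$ define
\[
J_\ell=\Big(\frac{D\Phi_\ell\,J}{\det D\Phi_\ell}\circ\Phi_{-\ell}\Big)*\eta_{\ell^2},\qquad
v_\ell=-\nabla\cdot J_\ell=(\Phi_\ell\#v)*\eta_{\ell^2}.
\]
The field $J_\ell$ is supported in $\{f\ge\ell/2\}$. There $\ri$ varies by a factor $1+O(\ell)$ over distances $\ell^2$. As $\ri\circ\Phi_\ell\ge\ri$, Jensen's inequality gives $\int|J_\ell|^2/\ri\le(1+C\ell)\int|J|^2/\ri$.

The operator $\phi\mapsto(\phi*\eta_{\ell^2})\circ\Phi_\ell-\phi$ is bounded on $H^s$ and has norm $O(\ell^s)$ from $H^s$ to $L^2$. Interpolation and duality give $\|v_\ell-v\|_{-s}\le C\ell^{s/4}\HH^{1/2}$.

Take $Y=\Lambda J_\ell/\ri$, so that $\|Y\|_{C^1}\le C\ell^{-C}\HH^{1/2}$. Since $\nabla\xi=\nabla W*w$ in $\Omega$,
\begin{align*}
\int_\Omega\rho|\nabla\xi|^2&\ge2\int\rho\nabla\xi\cdot Y-\int\rho|Y|^2\\
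&=2\Lambda\int v_\ell\,W*w-\Lambda^2\int\frac{|J_\ell|^2}{\ri}+2\CC(Y,w)-\int w|Y|^2\\
&\ge\Lambda\|w\|_{-s}^2-C(\ell^{s/4}+\HH^\theta)\HH-C\ell^{-C}\HH^{3/2},
\end{align*}
where we used \eqref{control} for the last two terms. Take for $\ell$ a small power of $\HH$.
\end{proof}

Mass away from $\Omega$ is, to leading order, transported by $-\nabla\zeta$. The error is estimated as follows.

\begin{lemma}\label{outer}
Let $0<\ell\le1$ and $U=\{f<-\ell/2\}$. If $Y$ is supported in $\{f\le-\ell\}$ and $|Y|+|DY|\le\jx^{p-1}$, then
\[
|\CC(Y,w)|\le C\ell^{-C}\min(1,\HH)^\theta\int_U\jx^{p-1}\rho .
\]
\end{lemma}

\begin{proof}
On $U$ we have $w=\rho$, with mass $\mu\le\min(1,2\HH/\ell)$. As $\rho\le M$, we get $W*(\rho\mathbf 1_U)\le C\mu^{2s/d}$. This bounds the contribution of $U\times U$. In the remaining pairs, one point lies in the support of $Y$ and the other outside $U$, so $|x-y|\ge c\ell$. For these use $\|w\|_1\le C\min(1,\HH)^{1/2}$.
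\end{proof}

To pass from local to global statements we must exclude other steady states. A condition weaker than \eqref{T} suffices:
\begin{equation}\label{T0}
\Omega\text{ is connected, and no point outside }\oO\text{ has both }\nabla\zeta=0\text{ and }D^2\zeta\ge0 .
\end{equation}

\begin{proposition}\label{unique}
Under \eqref{T0}, the only admissible density with $\rho\nabla\xi=0$ a.e.\ is $\ri$.
\end{proposition}

\begin{proof}
Let $Z=\{\rho=0\}$. We first show that, in distributions,
\begin{equation}\label{kato}
\Delta\xi\ge\mathbf 1_Z\,(\Delta V+2\sigma\,k*\rho).
\end{equation}
Suppose that $\phi\in H^\sigma$ has compact support and vanishes a.e.\ on $Z$, so that $\phi\nabla\xi=0$. Then
\[
|\nabla\xi(x)|\,|\phi(x+z)-\phi(x)|\le|\nabla\xi(x+z)-\nabla\xi(x)|\,|\phi(x+z)-\phi(x)| .
\]
The right side has integral $o(|z|)$, because $\nabla\xi\in H^s_{\rm loc}$. Hence $\langle\Delta\xi,\phi\rangle=0$.

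Let $\Theta(0)=0$ and $\Theta'(u)=(1-u/\delta)_+$. For $0\le\phi\in C_c^\infty$, it follows that $\langle\Delta\xi,\phi\rangle=\langle\Delta V-(-\Delta)^\sigma\rho,\phi\,\Theta'(\rho)\rangle$. By concavity,
\[
\Theta'(\rho(x))(\rho(y)-\rho(x))\ge\Theta(\rho(y))-\Theta(\rho(x))+\mathbf 1_Z(x)\big(\rho(y)-\Theta(\rho(y))\big).
\]
Therefore
\[
\langle\Delta\xi,\phi\rangle\ge\int\phi\,\Theta'(\rho)\Delta V-\int\Theta(\rho)(-\Delta)^\sigma\phi+2\sigma\int_Z\phi\;k*(\rho-\Theta(\rho)).
\]
Since $0\le\Theta\le\delta$, letting $\delta\to0$ proves \eqref{kato}.

Assume now that $w\ne0$. The function $\psi=W*w$ is continuous and vanishes at infinity. Since $\operatorname{Re}\widehat w(z)=O(|z|^2)$, we have $\int\psi e^{-\varepsilon|x|^2}=O(\varepsilon^\sigma)$, so $\psi\le0$ is impossible. Let $x_0$ be any point where $\psi$ attains its positive maximum.

The kernel of $P_t=e^{-t(-\Delta)^s}$ is at least $ct|x|^{-d-2s}$ for $t\le1\le|x|$. So, for small $t$,
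\[
ct\le(\psi-P_t\psi)(x_0)=\int_0^tP_\tau w(x_0)\,d\tau\le\int_0^tP_\tau\rho(x_0)\,d\tau ,
\]
with constants now depending on $\rho$. The kernel of $t^{-1}\int_0^tP_\tau\,d\tau$ is a dilate of a fixed probability density, and $\rho$ is bounded. Hence $\int_{B_r(x_0)}\rho\ge cr^d$ for all small $r$. By \eqref{kato} and the maximality of $\psi(x_0)$, near $x_0$ we have
\begin{equation}\label{sub}
\Delta\xi\ge c|x-x_0|^{-2\sigma}\mathbf 1_Z\ge0,\qquad \xi-\xi(x_0)\le\zeta-\zeta(x_0).
\end{equation}

Suppose that $x_0\notin\oO$. The functions
\[
u_r(x)=r^{-2}\big(\xi(x_0+rx)-\xi(x_0)-r\nabla\zeta(x_0)\cdot x\big)
\]
are subharmonic on $B_2$, vanish at $0$, and are at most $\frac12D^2\zeta(x_0)x\cdot x+o(1)$. Hence they are bounded in $W^{1,q}(B_1)$ for some $q>1$, and their Laplacians have bounded mass in $B_1$. By \eqref{sub}, the rescaled set $Z$ has measure $O(r^{2\sigma})$ in $B_1$. Off this set $\nabla u_r=-\nabla\zeta(x_0)/r$. Thus $\nabla\zeta(x_0)=0$, and a subsequence of $u_r$ tends to a constant. The constant is nonnegative by the mean value inequality. So $D^2\zeta(x_0)\ge0$, contrary to \eqref{T0}.

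Suppose that $x_0\in\partial\Omega$ and that $\psi<\psi(x_0)$ throughout $\Omega$. Hopf's lemma gives $\xi-\xi(x_0)\le-c|x-x_0|$ in an interior cone. Everywhere else near $x_0$ we have $\xi-\xi(x_0)\le\zeta=o(|x-x_0|)$. This contradicts the mean value inequality.

So the maximum is attained in $\Omega$. By \eqref{sub}, the strong maximum principle and connectedness, $\psi$ equals its maximum on all of $\Omega$. Then $w=(-\Delta)^s\psi>0$ in $\Omega$ and $w\ge0$ outside, contradicting $\int w=0$.
\end{proof}

\section{Exponential convergence}

The tails of a solution relax at a speed set by the behaviour of $V$ at infinity. We therefore introduce, for $p\ge2$,
\[
E_p(\rho)=E(\rho)+\int\zeta^{p/2}\rho,\qquad \lambda_\infty=\liminf_{|x|\to\infty}\frac{|\nabla V|^2}{2V}>0 .
\]
Note that $E\le E_2\le2E$. For a bounded density, $E_p$ is finite exactly when the $p$-th moment is.

\begin{theorem}\label{main}
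Let $d\ge1$ and $0<s<\min(1,d/2)$, and assume \eqref{V} and \eqref{reg}.
\begin{itemize}
\item[i)] Suppose that \eqref{T} holds. Then $\Lambda>0$. For every $M$, every $p\ge2$ and every $0<\kappa\le\Lambda$ with $2\kappa<p\lambda_\infty$, there is $C$ such that all solutions bounded by $M$ satisfy
\begin{equation}\label{decay}
E_p(\rho(t))\le Ce^{-2\kappa t}E_p(\rho_0),\qquad t\ge0 .
\end{equation}
In particular $\kappa=\Lambda$ is allowed when $p>2\Lambda/\lambda_\infty$.
\item[ii)] Let $M$ be large and $p\ge2$. If \eqref{T} holds, then \eqref{decay} is false for every $\kappa>\Lambda$. If \eqref{T} fails, then \eqref{decay} is false for every $\kappa>0$.
\item[iii)] Under the weaker condition \eqref{T0}, every solution still satisfies $E(\rho(t))\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: convergence without a rate.} Assume \eqref{T0}. We prove iii) in a uniform form: for all $L,\varepsilon>0$ there is $T$ such that $E(\rho_0)\le L$ implies $E(\rho(T))\le\varepsilon$.

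If not, Lemma~\ref{ident} provides time slices $\rho_n$ of solutions, bounded in $H^\sigma$, with $\varepsilon\le E(\rho_n)\le L$ and $\I(\rho_n)\to0$. Along a subsequence, $\rho_n$ converges in $L^1\cap L^2$ and $\nabla W*\rho_n$ converges weakly in $L^2$. By Proposition~\ref{unique} the limit is $\ri$, so $\|\rho_n-\ri\|_{-s}\to0$. Moreover,
\begin{equation}\label{virial}
\int\rho_n\,x\cdot\nabla V-\frac\alpha2\|\rho_n\|_{-s}^2=\int\rho_n\,x\cdot\nabla\xi_n\longrightarrow0 .
\end{equation}
Thus $\int\rho_n\,x\cdot\nabla V\to\int\ri\,x\cdot\nabla V$. By \eqref{V}, the second moments are uniformly integrable. Hence $E(\rho_n)\to0$, a contradiction.

\emph{Step 2: a modified energy.} Assume \eqref{T}. Then $\zeta>0$ outside $\oO$, since a zero would be a critical point. There is a smooth function $B$ on $[0,\infty)$, with $B(z)=z$ for small $z$, $B(z)\ge z$ everywhere and $B(z)=Cz^{p/2}$ for large $z$, such that
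\begin{equation}\label{B}
B'(\zeta)|\nabla\zeta|^2\ge2\kappa B(\zeta).
\end{equation}
Indeed, $|\nabla\zeta|^2/\zeta\to\infty$ at $\partial\Omega$ by Lemma~\ref{leaves}. At infinity, \eqref{B} holds even with some $\kappa'>\kappa$, because $p\lambda_\infty>2\kappa$. In between, $|\nabla\zeta|\ge c$ and we take $B'/B$ large.

The function $\beta=B(\zeta)-\zeta$ is smooth and vanishes near $\oO$. Put
\[
F=E+\int\beta\rho=\frac12\|w\|_{-s}^2+\int B(\zeta)\rho,
\]
which is comparable to $E_p$. By Lemma~\ref{ident},
\[
-F'=\I+\int\rho\nabla\zeta\cdot\nabla\beta+\CC(\nabla\beta,w).
\]
Let $\ell$ be small, and let $Y$ be $\nabla\zeta$ times a cutoff supported in $\{f\le-\ell\}$ and equal to one on $\{f\le-2\ell\}$. Using $|\nabla\xi|^2\ge2\nabla\xi\cdot Y-|Y|^2$ outside $\Omega$, and then Lemma~\ref{outer}, we get
\begin{equation}\label{Fp}
-F'\ge\int_\Omega\rho|\nabla\xi|^2+\int_{\{f\le-2\ell\}}B'(\zeta)|\nabla\zeta|^2\rho-C\ell^{-C}\min(1,\HH)^\theta\int_{\{f<-\ell/2\}}\jx^{p-1}\rho .
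\end{equation}
With $\ell$ fixed, and using $\kappa'>\kappa$ at infinity, this gives
\begin{equation}\label{crude}
F'\le CF,\qquad F'\le-2\kappa F+C .
\end{equation}
Now let $\HH$ be small. The last integral in \eqref{Fp} is at most $C(\HH/\ell+F)$. Also $\int_{\{f>-2\ell\}}B(\zeta)\rho\le C\ell^s\HH$, by Lemma~\ref{leaves}. Use Proposition~\ref{lsi} and \eqref{B}, and take for $\ell$ a small power of $\HH$. This yields
\begin{equation}\label{fine}
F'\le-2\kappa F+C\HH^\theta(\HH+F)\qquad\text{when }\HH\le c .
\end{equation}

\emph{Step 3: proof of i).} If $F(0)>1$, the second inequality in \eqref{crude} proves \eqref{decay} up to the time $(2\kappa)^{-1}\log F(0)$, at which $F\le C$. So we may assume $F(0)\le C$.

Let $\varepsilon$ be small. By Step 1 there is a fixed $T\ge1$ with $E(\rho(T-1))\le\varepsilon$. Put $S(t)=\max_{\tau\le t}e^{2\kappa\tau}F(\tau)$. By \eqref{crude}, $S(T)\le CF(0)$. Proposition~\ref{interp} gives $\HH(\rho(t))\le CE(\rho(t-1))\le CF(t-1)$. Hence \eqref{fine} and Gronwall's lemma show that
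\[
S(t)\le S(T)\exp\Big(C_0\int_T^tE(\rho(\tau-1))^\theta\,d\tau\Big),\qquad t\ge T,
\]
with $C_0$ independent of $\varepsilon$. If $C_0\varepsilon^\theta\le\kappa$, this gives $E(\rho(t))\le Ce^{-\kappa t}$. The integral is then bounded, and so $S(t)\le CF(0)$.

\emph{Step 4: linearization.} Take $v_0\in\X\cap C_c^\infty(\Omega)$, and let $\rho^\varepsilon=\ri+\varepsilon v^\varepsilon$ be a solution with datum $\ri+\varepsilon v_0$, given by Proposition~\ref{exist}. Then $E$ and $\int\I\,dt$ are $O(\varepsilon^2)$. By Proposition~\ref{garding}, so is $\HH$ on bounded time intervals.

Along a subsequence, the fields $\rho^\varepsilon\nabla\xi^\varepsilon/\varepsilon$ converge weakly in $L^2_{t,x}$ to some $J$. By lower semicontinuity, $J=0$ outside $\Omega$ and $\iint|J|^2/\ri<\infty$. By the equation, $v^\varepsilon(t)$ converges weakly to some $v(t)$ for every $t$. We have $v(t)\in\X$, because the mass outside any neighbourhood of $\oO$ is $O(\varepsilon^2)$. For test fields $Y$, \eqref{control} gives $\CC(Y,\varepsilon v^\varepsilon)=O(\varepsilon^2)$. Hence $J=\ri\nabla W*v$ in $\Omega$, and for smooth $\phi$,
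\begin{equation}\label{lin}
\frac d{dt}\langle v,\phi\rangle=-\int_\Omega\ri\nabla W*v\cdot\nabla\phi .
\end{equation}

If $\Omega$ is connected, Lemma~\ref{spec} allows us to take for $\phi$ a minimizer in \eqref{gap}. Test its Euler--Lagrange equation with $W*v\in\VV$, which represents $v$ in the dual of $\X$. This shows that the right side of \eqref{lin} is $-\Lambda\langle v,\phi\rangle$. If $\Omega$ is disconnected, the same holds with $\Lambda=0$ for a nonconstant $\phi$ that is locally constant on $\oO$. Choosing $\langle v_0,\phi\rangle\ne0$, we obtain, for all $t$,
\[
\liminf_{\varepsilon\to0}\varepsilon^{-2}E(\rho^\varepsilon(t))\ge\tfrac12\|v(t)\|_{-s}^2\ge ce^{-2\Lambda t}.
\]
Since $E_p(\rho^\varepsilon(0))=\varepsilon^2\|v_0\|_{-s}^2/2$, estimate \eqref{decay} forces $\Omega$ to be connected and $\kappa\le\Lambda$.

\emph{Step 5: critical points.} Suppose that \eqref{decay} holds with some $\kappa>0$. The speed of a solution in $W_2$ is at most $\sqrt\I$ \cite[Theorem 8.3.1]{AGS}, so
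\begin{equation}\label{W2}
W_2(\rho(t),\ri)\le\int_t^\infty\sqrt\I\le\sum_{n\ge0}E(\rho(t+n))^{1/2}\le Ce^{-\kappa t}E_p(\rho_0)^{1/2}.
\end{equation}
Let $x_0\notin\oO$ be a critical point of $\zeta$, and let $U$ be a ball around it at positive distance from $\Omega$. Fix $T$. Let $\phi_t$ be the transport by the flow of $-\nabla\zeta$ of a cutoff $\phi_0$ equal to one near $x_0$. The flow fixes $x_0$, so we can arrange that $\phi_t$ is supported in $U$ for $t\le T$.

Start from $\rho_0=(1-\varepsilon)\ri+\varepsilon b$, where $b$ is a bounded probability density supported in $\{\phi_0=1\}$. Then $E_p(\rho_0)\le C_U\varepsilon+o(\varepsilon)$, and $\HH=O(\varepsilon)$ on $[0,T]$. By Lemma~\ref{outer},
\[
\frac d{dt}\int\phi_t\rho=-\CC(\nabla\phi_t,w)=o(\varepsilon).
\]
So at time $T$ the ball $U$ still carries mass at least $\varepsilon-o(\varepsilon)$. Letting $\varepsilon\to0$ in \eqref{W2} gives $\operatorname{dist}(U,\Omega)^2\le CC_Ue^{-2\kappa T}$, which is false for large $T$. This completes the proof of ii).
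\end{proof}

Combining the theorem with \eqref{W2}, \eqref{control} and Proposition~\ref{interp} gives convergence of the density with no loss in the exponent.

\begin{corollary}
In the situation of Theorem~\ref{main}\,i), for $t\ge1$,
\[
W_2(\rho(t),\ri)+\|\rho(t)-\ri\|_1+\big\||f|^{s/2}(\rho(t)-\ri)\big\|_2\le Ce^{-\kappa t}E_p(\rho_0)^{1/2}.
\]
\end{corollary}

For radial potentials, the hypotheses and a lower bound for the rate can be read off from $V$.

\begin{corollary}\label{radial}
Let $V$ be radial and satisfy \eqref{V}, and assume that
\[
\Delta_NV:=V''+\frac{N-1}rV'>0\quad\text{for }r>0,\qquad N=d+2-2s .
\]
Then $\Omega$ is a ball and \eqref{reg} and \eqref{T} hold, so Theorem~\ref{main}\,i) applies to all solutions, radial or not. Moreover,
\[
\frac1N\inf_\Omega\Delta_NV\le\Lambda\le\frac1d\int\ri\Delta V .
\]
In particular $\Lambda\ge\lambda$ if $D^2V\ge\lambda$, and $\Lambda=\lambda$ if $V=\lambda|x|^2/2$.
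\end{corollary}

\begin{proof}
Let $q_r=(r^2-|x|^2)^{-s}\mathbf 1_{B_r}$. For a homogeneous harmonic polynomial $P$ of degree $j$,
\begin{equation}\label{riesz}
W*(Pq_r)=\gamma_jP\ \text{ in }B_r,\qquad \gamma_j=\frac{\Gamma(1-s)\Gamma(d/2+j-s)}{4^s\,\Gamma(d/2+j)} .
\end{equation}
This is Riesz's formula for $j=0$, and Bochner's relation reduces the general case to it in dimension $d+2j$; see \cite{DKK}. We have $d\gamma_1=\alpha\gamma_0$, the sequence $j\gamma_j$ is increasing, and $\int|x|^2q_r=\frac dNr^2\int q_r$.

\emph{The equilibrium.} As in the representation of Buyarov and Rakhmanov \cite{BR} on the line, we superpose the $q_r$. Put
\[
\vartheta(r)=\frac r{N\gamma_1}\,\frac{\int|x|^2\Delta_NV\,q_r}{\int|x|^2q_r}>0,\qquad \mu_t=\int_0^tq_r\,\vartheta(r)\,dr .
\]
By scaling, $\frac d{dr}\int x\cdot\nabla V\,q_r=r^{-1}\int|x|^2\Delta_NV\,q_r$. Hence
\begin{equation}\label{mass}
\int x\cdot\nabla V\,q_t=\alpha\gamma_0\int\mu_t\qquad\text{for all }t>0 .
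\end{equation}
By \eqref{riesz}, there is a radial $C^1$ function $\widetilde V$, independent of $t$, with $\nabla W*\mu_t=-\nabla\widetilde V$ on $\overline B_t$. As in \eqref{virial}, $\int\mu_t\,x\cdot\nabla\widetilde V=\frac\alpha2\|\mu_t\|_{-s}^2$. Differentiating in $t$ gives \eqref{mass} for $\widetilde V$. The Abel transform is injective, so $\nabla\widetilde V=\nabla V$.

By \eqref{mass} and \eqref{V}, there is $r_*$ with $\int\mu_{r_*}=1$. For $|x|=t>r_*$,
\[
x\cdot\nabla(W*\mu_{r_*}+V)(x)=\int x\cdot(x-y)\,k(x-y)(\mu_t-\mu_{r_*})(y)\,dy>0 .
\]
Thus $\ri=\mu_{r_*}$ and \eqref{T} holds. Writing $\vartheta(r)=2rK(r^2)$ with $K$ smooth, we have
\[
\ri=(r_*^2-|x|^2)_+^\sigma\int_0^1\tau^{-s}K\big(\tau r_*^2+(1-\tau)|x|^2\big)\,d\tau,
\]
which proves \eqref{reg}.

\emph{The gap.} The upper bound follows from \eqref{gap} with $\phi=x_1$ and $v=-\partial_1\ri$. For the lower bound, suppose that $\Delta_NV\ge N\lambda>0$ on $\Omega$, so that $\vartheta(r)\ge\lambda r/\gamma_1$ for $r\le r_*$. It suffices to write each $v$ in a dense subset of $\X$ as $\nabla\cdot J$, with $\lambda\int|J|^2/\ri\le\|v\|_{-s}^2$.

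By spherical harmonics and Abel inversion, we may take finite sums of terms $v=P\int_0^{r_*}a(r)q_r\,dr$, with smooth $a$ and mutually orthogonal $P$. Such terms are orthogonal in $\X$, and the fields below are orthogonal in $L^2(1/\ri)$. So we consider a single term. Put $n(r)=\int P^2q_r$. We use the Cauchy--Schwarz inequality $(\int bq_r\,dr)^2\le\ri\int b^2q_r\vartheta^{-1}dr$.

For $j\ge1$, let $A(r)=\int_r^{r_*}a$ and $J=-j^{-1}\nabla P\int rAq_r\,dr$. From $\nabla\cdot(q_r\nabla P)=-(j/r)P\partial_rq_r$ we get $\nabla\cdot J=v$ and $\int|\nabla P|^2q_r=jn'/r$. With \eqref{riesz}, this gives
\[
\|v\|_{-s}^2=\gamma_j\int A^2n'\,dr,\qquad
\int\frac{|J|^2}{\ri}\le\int\frac{rA^2n'}{j\vartheta}\,dr\le\frac{\gamma_1}{\lambda j\gamma_j}\|v\|_{-s}^2 .
\]
For $P=1$, let $A(r)=\int_0^ran$, which vanishes at $r_*$, and $J=x\int Aq_r(rn)^{-1}dr$. From $\nabla\cdot(xq_r)=-rn\,\partial_r(q_r/n)$ we get $\nabla\cdot J=v$, and
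\[
\|v\|_{-s}^2=\alpha\gamma_0\int\frac{A^2}{rn}\,dr,\qquad
\int\frac{|J|^2}{\ri}\le\frac dN\int\frac{A^2}{n\vartheta}\,dr\le\frac{\|v\|_{-s}^2}{N\lambda}. \qedhere
\]
\end{proof}

\begin{remark}
The potential $\varepsilon|x|^2+\log(1+|x|^2)$, with small $\varepsilon>0$, is a nonconvex example for Corollary~\ref{radial}.

Theorem~\ref{main}\,i) also covers equilibria with nonconvex support and any number of peaks. Take any $f$ as in \eqref{reg} with $\int f_+^\sigma=1$, $\Omega$ connected and $\nabla f\ne0$ on $\{f\le0\}$. By the transmission property \cite{G}, the restriction of $W*f_+^\sigma$ to $\Omega$ has an extension $u\in C_c^\infty(\R^d)$. Let $\Theta$ be smooth, zero on $(-\infty,0]$ and affine at infinity, with $\Theta'>0$ on $(0,\infty)$. Put $V=-u+L\Theta(-f)$. The proof of Lemma~\ref{leaves}, applied with $L=0$, gives $-\nabla f\cdot\nabla\zeta>0$ in a fixed outer neighbourhood of $\partial\Omega$. For large $L$ this holds everywhere outside $\oO$. Then $\ri=f_+^\sigma$ and \eqref{T} holds.
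\end{remark}

\appendix
\section{Existence of bounded solutions}

\begin{proposition}\label{exist}
Assume \eqref{V}. There is $M_0=M_0(d,s,V)$ such that every bounded probability density $\rho_0$ with finite second moment is the datum of a solution bounded by $\max(\|\rho_0\|_\infty,M_0)$.
\end{proposition}

\begin{proof}
We use a viscous approximation, as in \cite{CV1}. For $0<\varepsilon\le1$ put $A_\varepsilon=\varepsilon^{-1}(1-e^{-\varepsilon(-\Delta)^\sigma})$ and consider
\[
\rho_t=\varepsilon\Delta\rho+\nabla\cdot\big(\rho(b+\nabla V)\big),\qquad b=\nabla(-\Delta)^{-1}A_\varepsilon\rho .
\]
The map $\rho\mapsto b$ is bounded from $L^1\cap L^\infty$ to $L^\infty$. Duhamel's formula for the linear Fokker--Planck semigroup therefore gives a local solution. It is nonnegative, has unit mass and is classical for $t>0$.

The jump kernel of $A_\varepsilon$ is nonnegative, and is at least $c|x|^{-N}$ for $|x|\ge1$. So at a spatial maximum,
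\[
\rho_t\le\rho(\Delta V-A_\varepsilon\rho)\le\rho(C-c\rho),
\]
with constants depending only on $d,s,V$. This gives the uniform bound and global existence.

By the Fourier transform, $\|b\|_2^2\le C(1+\langle\rho,A_\varepsilon\rho\rangle)$. Furthermore,
\[
\frac d{dt}\int\rho\log\rho\le C-\langle\rho,A_\varepsilon\rho\rangle,\qquad
\frac d{dt}\int|x|^2\rho\le C\int\jx^2\rho+\|b\|_2^2 .
\]
Add a small multiple of the second inequality to the first and apply Gronwall's lemma. This bounds the second moment and $\int_0^T\langle\rho,A_\varepsilon\rho\rangle\,dt$ uniformly in $\varepsilon$.

The symbol of $A_\varepsilon$ is at least $c\min(|z|^{2\sigma},1/\varepsilon)$, and $\rho_t$ is bounded in $L^2_tH^{-2}$. Hence a subsequence converges in $L^2((0,T)\times\R^d)$ for every $T$, and narrowly at each time. The limit is narrowly continuous and belongs to $L^2_{\rm loc}([0,\infty);H^\sigma)$. Finally, $b$ converges weakly in $L^2_{t,x}$ to $\nabla W*\rho$, so the limit solves \eqref{eq}.
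\end{proof}

\end{document}
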